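\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathsf{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Convergence of Diffusion Generated Motion to Willmore Flow,\\
Surface Diffusion and Other Parabolic Geometric Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that thresholding schemes for Willmore flow and for surface diffusion
converge, in every $C^j$ norm and with a rate, for as long as the flow is smooth
and embedded. This follows from a criterion of Lax--Richtmyer type which uses
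neither a comparison principle nor an energy. A consistent scheme converges if an
explicit amplification factor has modulus less than one at all nonzero
frequencies. If the modulus exceeds one somewhere, the scheme fails to converge in
$C^1$ for generic smooth data; this happens for a recently proposed Willmore
scheme. Convergence persists on a grid whose mesh size is small compared with the
time step. Finally, every parabolic flow allowed by scaling is the limit of a
convergent thresholding scheme of any prescribed accuracy.
\end{abstract}

\section{Introduction}

Let $\Gamma(t)=\partial\Omega(t)$ be a closed hypersurface in $\R^{n+1}$, with
outward normal velocity $V$, second fundamental form $A$ (positive on spheres) and
mean curvature $H=\tr A$. Besides motion by mean curvature, $V=-H$, two fourth
order motions are basic in applications. \emph{Surface diffusion},
\begin{equation}\label{SDflow}
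V=\Delta_\Gamma H,
\end{equation}
describes the transport of mass along the surface of a solid. The
\emph{Willmore flow} describes the relaxation of bending energy. We write it as
\begin{equation}\label{Wflow}
V=V_W:=\Delta_\Gamma H+\tfrac23\tr (A^3)-\tfrac16H^3 .
\end{equation}
For curves and for surfaces in $\R^3$ we have
$V_W=\Delta_\Gamma H+H|A|^2-\frac12H^3$, so that \eqref{Wflow} is the $L^2$-gradient
flow of $\frac12\int H^2$. For $n\ge3$ it is the Willmore-type flow of \cite{IKMS}.
Convergence to smooth Willmore flow is known for a phase-field approximation
\cite{FL} and for a parametric finite element method \cite{KLL}.

\emph{Diffusion generated motion}, or thresholding, was introduced by Merriman,
Bence and Osher (MBO) \cite{MBO}. We consider it in the following general form.
Fix an even integer $m\ge2$, a vector of Schwartz kernels $K:\R^{n+1}\to\R^N$ and a
smooth function $F:\R^N\times\R\to\R$. Given a time step $h$, put
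\[
\eps=h^{1/m},\qquad K_\eps=\eps^{-n-1}K(\cdot/\eps).
\]
A measurable set $E$ is updated as follows.
\begin{description}
\item[Step 1 - convolution:] with $u_E=2\cdot\mathbf 1_E-1$, compute
$U_E=K_\eps*u_E$.
\item[Step 2 - thresholding:] with $F_E(x)=F(U_E(x),\eps)$, set
$S_\eps E=\{F_E>0\}$.
\end{description}
Let $G_\tau$ be the heat kernel at time $\tau$. The MBO scheme is the case $m=2$,
$K=G_1$, $F=U$. For $m=4$, fix $0<\theta<1$, let $\tau=\sqrt{2h}$ and define
\[
Z_E=\frac{\sqrt{\pi\tau}}{\theta^{-2}-\theta^{2}}
\big(\theta^{-1}G_{\theta^2\tau}-\theta\,G_{\tau/\theta^2}\big)*u_E,
\qquad Q_E=\sqrt{\pi\tau}\,\nabla^2G_\tau*u_E .
\]
The Willmore scheme of Grzhibovskis and Heintz \cite{GH}, in the Gaussian form used
by Esedo\=glu, Ruuth and Tsai \cite{ERT}, is
\begin{equation}\label{W}
E\longmapsto\{Z_E>0\}.
\end{equation}
In \cite{ERT}, surface diffusion of planar curves is obtained by cancelling the
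cubic term of \eqref{Wflow} with a further convolution. The following version of
that idea works in all dimensions:
\begin{equation}\label{SD}
E\longmapsto\Big\{Z_E+\tfrac{2h}{3}\big[\tr(Q_E^3)-(\tr Q_E)^3\big]>0\Big\}.
\end{equation}
Ishii, Kohsaka, Miyake and Sakakibara \cite{IKMS} proposed a Willmore scheme based
on the equation $u_t=-\Delta^2u$. It corresponds to
\begin{equation}\label{B}
F=U,\qquad
\widehat K(\xi)=3e^{-|\alpha\xi|^4}-3e^{-|2\alpha\xi|^4}+e^{-|3\alpha\xi|^4},
\qquad \alpha^4=\tfrac{11}{18}.
\end{equation}

For second order flows, convergence of thresholding has been proved by the
comparison principle \cite{Evans,BG,IPS,Ishii} and by gradient flow methods
\cite{EO,LO,LY}. Swartz and Yip \cite{SY} gave a direct proof for the MBO scheme,
by an ansatz and a curvature estimate. It yields $C^{1,\alpha}$-convergence on a
time interval which may be shorter than the life span of the flow. They named
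Willmore flow and surface diffusion as problems for which such an approach is
wanted. These flows have no comparison principle, and the results of
\cite{GH,ERT,IKMS} concern one step applied to a smooth surface. As pointed out in
\cite{IKMS}, no convergence result was available for any thresholding scheme for
Willmore flow. We know of none for surface diffusion either.

The difficulty is one of scales. The curvature of the interface perturbs a single
step by a relative amount $\eps$, whereas $\eps^{-4}$ steps have to be taken, with
a kernel that changes sign. In this paper we show that consistency forces all these
perturbations to be harmless. Stability is then decided by the linearization at
half-spaces, which is an explicit Fourier multiplier. It follows that \eqref{W} and
\eqref{SD} converge, while \eqref{B} is unstable.

\section{Main Results and Outline of Proof}

A \emph{smooth domain} is a bounded open set with $C^\infty$ embedded boundary. A
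\emph{smooth solution} of a flow is a smooth family of smooth domains $\Omega(t)$,
$0\le t<T^*$, whose boundaries $\Gamma(t)$ move by that flow.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<\theta<1$. Consider the scheme \eqref{W} with the flow
\eqref{Wflow}, or the scheme \eqref{SD} with the flow \eqref{SDflow}. Let
$\Omega(t)$ be a smooth solution and let $T<T^*$. For small $h$ and all $k\le T/h$,
the set $S_\eps^k\Omega(0)$ is a smooth domain. Its boundary is the normal graph over
$\Gamma(kh)$ of a function whose $C^j$ norm is at most $C_jh^{1/2}$, for every $j$.
If the scheme is run on a grid of mesh size $\Delta x\le ch$, the computed set
differs from $\Omega(kh)$ only within distance $C(h^{1/2}+\Delta x/h)$ of
$\Gamma(kh)$.
\end{theorem}

This is a special case of a general result, for which we need three definitions.
On the half-space $E=\{x\cdot\nu<0\}$, $|\nu|=1$, we have
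$U_E(x)=\Lambda_\nu(x\cdot\nu/\eps)$, where
\[
\Lambda_\nu(\zeta)=\int K(w)\sign(w\cdot\nu-\zeta)\,dw,\qquad
\zeta\in[-\infty,\infty].
\]
Put $\Phi_\nu(\zeta)=F(\Lambda_\nu(\zeta),0)$. The first definition says that
half-spaces are preserved in a nondegenerate way.

\begin{definition}[Admissibility and amplification factor]
The scheme is \emph{admissible} if, for all $\nu$, we have $\Phi_\nu>0$ on
$[-\infty,0)$, $\Phi_\nu<0$ on $(0,\infty]$, and $\Phi_\nu'(0)<0$. Its
\emph{effective kernel} and its \emph{amplification factor} are then
\[
b_\nu=-\frac{2}{\Phi_\nu'(0)}\,D_UF(\Lambda_\nu(0),0)\cdot K,\qquad
a(\nu,\xi)=\int_{\nu^\perp}b_\nu(y)e^{-i\xi\cdot y}\,dy\quad(\xi\in\nu^\perp).
\]
\end{definition}
Since $\Lambda_\nu'(0)=-2\int_{\nu^\perp}K$, we have $a(\nu,0)=1$. For a single
kernel, $a$ is the normalized Fourier transform of its restriction to $\nu^\perp$.

\begin{definition}[Consistency]
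For an admissible scheme and a smooth domain $\Omega$, the boundary of $S_\eps\Omega$
is the normal graph of a function $z_\eps$ on $\partial\Omega$ (Lemma
\ref{lem:smooth}). The scheme is \emph{consistent} with the flow of velocity $V$ if
$z_\eps/h\to V$ for every smooth domain. It has \emph{accuracy} $p\in\mathbb N$ if,
along every smooth solution, $\partial S_\eps\Omega(t)$ is a normal graph of size
$O(h\eps^p)$ over $\Gamma(t+h)$, locally uniformly in $t$.
\end{definition}
By Lemma \ref{lem:smooth}, a consistent scheme has accuracy at least $1$, and $V$
is a \emph{velocity of order $m$}. This notion and that of parabolicity are defined
in Section \ref{sec:geom}.

\begin{definition}[Perturbed orbits]
Let $\eta\ge0$. Measurable sets $E_0,E_1,\dots$ form an \emph{$\eta$-orbit} from
$\Omega(0)$ if $E_0\triangle\Omega(0)\subset\{\dist(\cdot,\Gamma(0))\le\eta\}$ and
\[
\{F_{E_k}>\eta/\eps\}\subset E_{k+1}\subset\{F_{E_k}\ge-\eta/\eps\}.
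\]
\end{definition}
On a grid, the sets are unions of cubes of side $\Delta x\le\eps$, the convolutions
are replaced by Riemann sums, and the sign of $F$ is tested at the centres of the
cubes. This changes $F_{E_k}$ by $O(\Delta x/\eps)$, so it produces an $\eta$-orbit
with $\eta=C\Delta x$.

\begin{theorem}[Convergence]\label{thm:conv}
Let an admissible scheme be consistent, with accuracy $p$, with a parabolic flow.
Assume that
\begin{equation}\label{vN}
|a(\nu,\xi)|<1\qquad\text{for all $\nu$ and all $\xi\ne0$.}
\end{equation}
Let $\Omega(t)$ be a smooth solution and $T<T^*$. There are $c,C>0$ such that the
following hold for $h\le c$ and $kh\le T$.
\begin{enumerate}
\item[(a)] Every $\eta$-orbit from $\Omega(0)$ with $\eta\le ch$ satisfies
\[
E_k\triangle\Omega(kh)\subset
\big\{\dist(\cdot,\Gamma(kh))\le C(\eps^p+\eta/h)\big\}.
\]
\item[(b)] $S_\eps^k\Omega(0)$ is a smooth domain, bounded by the normal graph over
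$\Gamma(kh)$ of $\psi(\cdot,kh,\eps)+e_k$. Here $\psi=O(\eps^p)$ is smooth in all
variables up to $\eps=0$, and $\|e_k\|_{C^j}\le C_{j,l}\,\eps^l$ for all $j,l$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Instability]\label{thm:inst}
Let an admissible scheme be consistent with a parabolic flow, and let
$|a(\nu,\xi)|>1$ for some $(\nu,\xi)$. For every $\Omega$ in a residual set of smooth
domains (in the $C^\infty$ topology) there are $c>0$, $\eps_j\to0$ and $k_j$ with
$k_j\eps_j^m\to0$ with the following property. The boundary of
$S_{\eps_j}^{k_j}\Omega$ is smooth and contains an arc of length at most $\eps_j/c$
at whose ends the unit normals differ by at least $c$. In particular, the scheme
does not converge in $C^1$ uniformly on any interval $[0,T]$. This applies to the
scheme \eqref{B} in every dimension.
\end{theorem}

\begin{theorem}[All parabolic flows]\label{thm:all}
Let $V$ be a parabolic velocity of order $m$ and let $p\ge1$. There is an admissible
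scheme, whose kernels are derivatives of one Gaussian, which is consistent with $V$,
has accuracy $p$ and satisfies \eqref{vN}.
\end{theorem}

We comment on the scope of these statements.

(i) The flows produced by the schemes of Theorem \ref{thm:conv} are thus exactly
the parabolic flows of order $m$. They include anisotropic surface diffusion with a
smooth elliptic surface tension, and the gradient flow of
$\frac12\int(H-H_0)^2$ in all dimensions.

(ii) The time $T^*$ may be the first time at which the flow becomes singular or
ceases to be embedded. For Willmore flow of spheres in $\R^3$ with
$\frac14\int H^2<8\pi$ it is infinite \cite{KS}. For the MBO scheme,
$a=e^{-|\xi|^2}$ and $p=2$. Part (b) then gives the convergence of curvatures up to
the maximal time that was anticipated in \cite{SY}. For that scheme the rate $h$ in
the Hausdorff distance is due to \cite{Ishii}.

(iii) The rate $\eps^p$ is attained unless the leading truncation error vanishes
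along the solution; see the proof of Lemma \ref{lem:ansatz}. The scale $h$ for $\eta$
is also sharp: if $\eta\ge Ch$, the constant sequence $E_k=\Omega(0)$ is an
$\eta$-orbit. For pinning of the MBO scheme on a lattice see \cite{MY}.

(iv) We make no claim beyond $T^*$, or in the borderline case where $|a|\le1$ with
equality at some $\xi\neq0$. Theorem \ref{thm:inst} does not exclude convergence in
topologies weaker than $C^1$.

The proof of Theorem \ref{thm:conv} has the following steps.

\subsection{Step I. Consistency and the ansatz.}
On smooth domains one step depends smoothly on $\eps$ up to $\eps=0$. By solving
linear parabolic equations we correct $\Gamma(t)$ to a family which satisfies the
scheme up to an error smaller than every power of $\eps$. This is Strang's device
for nonlinear difference schemes \cite{Strang}.

\subsection{Step II. Stability over one step.}
Let $e$ be the height of the numerical surface over the ansatz. Near a given point
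we split $e$ into a polynomial of degree $m-1$ and a remainder. The polynomial
describes a smooth surface, which moves by $O(h)$ by consistency. This accounts for
the curvature terms of orders $\eps,\dots,\eps^{m-1}$ without computing any of them.
The remainder is so small that the linearization at a half-space suffices for it.

\subsection{Step III. Stability over many steps and convergence.}
Step II gives a linear recursion for $e$ with H\"older coefficients. Under
\eqref{vN} it is dissipative in the sense of the theory of parabolic difference
schemes \cite{John,Widlund}. A Schauder estimate, cut off at the scale $\eps$,
bounds $e$ uniformly in the number of steps.

\subsection{Notations from the geometry of surfaces}\label{sec:geom}
Near a point $x\in\Gamma=\partial\Omega$ with outward normal $\nu$ we write
\[
\Omega=\{x+y+z\nu:\ y\in\nu^\perp,\ z<f(y)\},\qquad f\sim f_2+f_3+\cdots,
\]
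where $f_j$ is the Taylor term of degree $j$. Thus $f_2=-\frac12y\cdot Ay$. We give
the coefficients of $f_j$ the \emph{weight} $j-1$, which is their degree under
scaling. A \emph{velocity of order $m$} is a polynomial of weight at most $m-1$ in
$f_2,\dots,f_m$, with coefficients smooth in $\nu$. Equivalently, it is such a
polynomial in $A,\dots,\nabla^{m-2}A$, where $\nabla^iA$ has weight $i+1$. It has
the form
\[
V=-q(\nu,-i\nabla)f_m+(\text{terms without }f_m),
\]
where $q(\nu,\cdot)$ is a real homogeneous polynomial of degree $m$ on $\nu^\perp$.
The principal symbol of the linearization of $V$ is $-q$. We call $V$
\emph{parabolic} if $q(\nu,\xi)>0$ for $\xi\ne0$. For \eqref{SDflow} and
\eqref{Wflow}, $q=|\xi|^4$.

We use two standard facts on scalar equations with smooth coefficients and principal
symbol $-q<0$ on a closed manifold \cite{Eidelman,Lunardi}. For smooth data, a linear
equation has a smooth solution on the whole time interval, and a quasilinear
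equation has one for a short time.

\subsection{Conventions}
Constants $c,C$, and those implied by $O(\cdot)$ and $\lesssim$, may depend on the
scheme, the smooth solution and $T$, but not on $\eps$, $\eta$ or $k$. The symbol
$O(\eps^\infty)$ means $O(\eps^l)$ for every $l$. We always take $\eps$ small.

\section{Ansatz and Its Consistency}

\begin{lemma}\label{lem:smooth}
Let the scheme be admissible and let $\Omega$ be a smooth domain with boundary
$\Gamma$.
\begin{enumerate}
\item[(a)] Let $d$ be the signed distance to $\Gamma$, positive outside, and $\nu$
the normal at a nearest point. Uniformly on $\R^{n+1}$,
\[
U_\Omega=\Lambda_\nu(d/\eps)+O(\eps),\qquad
\eps\nabla U_\Omega=\Lambda_\nu'(d/\eps)\otimes\nu+O(\eps).
\]
\item[(b)] $U_\Omega(x+\eps\zeta\nu)$ is smooth in $x\in\Gamma$, $\zeta$ and $\eps$, up
to $\eps=0$. The set $S_\eps\Omega$ is bounded by the normal graph of a function
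$z_\eps=O(\eps^2)$ which is smooth in $(x,\eps)$ up to $\eps=0$.
\item[(c)] The Taylor coefficient of $\eps^j$ in $z_\eps(x)$ is a polynomial of weight
at most $j-1$ in $f_2,\dots,f_j$, with coefficients smooth in $\nu$. It contains
$f_j$ only through the summand $\int_{\nu^\perp}b_\nu(y)f_j(-y)\,dy$.
\item[(d)] If $K$ is even and $F=F(U)$ is odd, only even powers of $\eps$ occur.
\end{enumerate}
If $\Omega$ depends smoothly on finitely many parameters in a compact set, then (a)
and (b) hold uniformly, and the functions in (b) are smooth in the parameters too.
\end{lemma}

\begin{proof}
Fix $x\in\Gamma$ and cut off $f$ to a compactly supported function. For $|\eps\zeta|$
below a fixed small number, replacing $\Omega$ by the subgraph of $f$ changes
$U_\Omega(x+\eps\zeta\nu)$ by a function which is $O(\eps^\infty)$ with all its
derivatives, because $K$ is a Schwartz function. For the subgraph the value is
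\begin{equation}\label{rep}
\int_{\nu^\perp}\int_\R K(-y-z\nu)\sign\big(g(y)-\zeta-z\big)\,dz\,dy,
\qquad g(y)=\frac{f(\eps y)}{\eps}.
\end{equation}
The inner integral is a smooth function of the number $g(y)-\zeta$. It and its
derivatives decay rapidly in $y$, uniformly in that number. Since
$|g|\lesssim\eps|y|^2$, we get (a) near $\Gamma$; for the gradient use $\nabla K$ in
place of $K$. Away from $\Gamma$, (a) follows from the decay of $K$.

The function $g(y)=\int_0^1\nabla f(r\eps y)\cdot y\,dr$ is smooth in $\eps\in\R$,
and its derivatives grow polynomially in $y$. So \eqref{rep} is smooth in all
variables. By (a) and admissibility, $F_\Omega$ has the sign of $-d$ outside an
$O(\eps^2)$-neighbourhood of $\Gamma$, and it is strictly decreasing along the normals
within it. The implicit function theorem at $(\zeta,\eps)=(0,0)$ gives a smooth zero
$\zeta(x,\eps)$, and $z_\eps=\eps\zeta$. This proves (b).

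For (c), insert $g\sim\eps f_2+\eps^2f_3+\cdots$ and solve for $\zeta$ order by
order. Each $f_j$ comes with the factor $\eps^{j-1}$, which gives the bound on the
weight. The first variation of \eqref{rep} at $g=0$, $\zeta=0$ is
$2\int K(-y)(\dot g(y)-\dot\zeta)\,dy$. Hence the first variation of the zero is
\begin{equation}\label{firstvar}
\dot\zeta=\int_{\nu^\perp}b_\nu(y)\,\dot g(-y)\,dy,
\end{equation}
which identifies the term containing $f_j$. Finally, if $K$ is even, \eqref{rep}
changes sign under $(\zeta,\eps)\mapsto(-\zeta,-\eps)$. This gives (d).
\end{proof}

\begin{lemma}\label{lem:moments}
For a consistent scheme, $\int_{\nu^\perp}b_\nu(y)y^\gamma dy=0$ for
$1\le|\gamma|<m$, and
\[
a(\nu,\xi)=1-q(\nu,\xi)+O(|\xi|^{m+1}).
\]
If the flow is parabolic and \eqref{vN} holds, then
\begin{equation}\label{diss}
|a(\nu,\xi)|\le1-c\min(1,|\xi|^m).
\end{equation}
\end{lemma}

\begin{proof}
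With a linear function $g$, formula \eqref{rep} describes a tilted half-space, for
which $F(\cdot,0)$ vanishes at $\zeta=0$. By \eqref{firstvar} the first moments vanish.
For $2\le j<m$, the coefficient of $\eps^j$ in $z_\eps$ vanishes for all surfaces.
As $f_j$ can be chosen freely, Lemma \ref{lem:smooth}(c) shows that the moments of
order $j$ vanish. For $j=m$ it gives
$\int b_\nu(y)f_m(-y)\,dy=-q(\nu,-i\nabla)f_m$, hence the expansion of $a$. Then
\eqref{diss} follows by compactness, since $a\to0$ as $|\xi|\to\infty$.
\end{proof}

From here to the end of Section \ref{sec:stab}, the scheme is admissible and
consistent, with accuracy $p$, with a parabolic flow. Condition \eqref{vN} is
assumed only where stated.

Let $X(\cdot,t):M\to\Gamma(t)$ be a smooth parametrization of the solution, with
normal $\nu(y,t)$. Fix $T<T'<T^*$ and $\rho>0$ such that $(y,z)\mapsto X+z\nu$ is a
diffeomorphism on $M\times(-4\rho,4\rho)$ for $t\le T'$. For a function $e$ on $M$, let
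$\Omega_t[e]$ be the set which equals $\{z<e(y)\}$ in this tube and $\Omega(t)$ outside
it. For the boundaries of $\Omega_t[\psi(t)]$ the flow reads
$\partial_t\psi=\mathcal N_t(\psi)$. Here $\mathcal N_t(0)=0$, and the linearization
$\mathcal L_t$ of $\mathcal N_t$ at $0$ has principal symbol $-q$.

For a smooth function $\psi(y,t,\eps)$ with $|\psi|\le\rho$, define the residual
$R[\psi]$ by
\begin{equation}\label{res}
S_\eps\Omega_t[\psi(t)]=\Omega_{t+h}\big[\psi(t+h)+hR[\psi](t)\big].
\end{equation}
By Lemma \ref{lem:smooth}(b) and consistency, $S_\eps$ displaces the graph of
$\psi(t)$ by $h$ times a function which is smooth up to $\eps=0$. Writing the
displaced surface as a graph over $\Gamma(t+h)$ depends smoothly on $h$, regarded as
an independent variable, and returns $\psi(t)$ when $h=0$. Therefore:
\begin{equation}\label{ressmooth}
\begin{gathered}
\text{$R[\psi]$ is smooth in $(y,t,\eps)$, and in any parameters of $\psi$,
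up to $\eps=0$;}\\
R[\psi]=\mathcal N_t(\psi)-\partial_t\psi\quad\text{at }\eps=0.
\end{gathered}
\end{equation}

\begin{lemma}[Ansatz]\label{lem:ansatz}
There is a smooth $\psi=O(\eps^p)$ with $\psi|_{t=0}=0$ and
$R[\psi]=O(\eps^\infty)$ on $M\times[0,T]$.
\end{lemma}

\begin{proof}
Let $\psi=O(\eps)$ and $\varphi$ be smooth. Apply \eqref{ressmooth} to
$\psi+\lambda\varphi$, expand in $\lambda$ and put $\lambda=\eps^j$, $j\ge1$. This gives
\begin{equation}\label{corr}
R[\psi+\eps^j\varphi]=R[\psi]+\eps^j(\mathcal L_t\varphi-\partial_t\varphi)
+O(\eps^{j+1}).
\end{equation}
If $R[\psi]=\eps^jR_j+O(\eps^{j+1})$, solve
$\partial_t\psi_j-\mathcal L_t\psi_j=R_j$ with $\psi_j(0)=0$. Then
$R[\psi+\eps^j\psi_j]=O(\eps^{j+1})$. Starting from $R[0]=O(\eps^p)$, this defines
$\psi_p,\psi_{p+1},\dots$ on $[0,T^*)$, and $\psi_p\not\equiv0$ if $R_p\not\equiv0$.
By Borel's lemma there is a smooth $\psi$ on $M\times[0,T']\times[0,1]$, vanishing at
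$t=0$, with Taylor series $\sum\eps^j\psi_j$. By \eqref{corr} its residual is
$O(\eps^\infty)$.
\end{proof}

\section{Stability}\label{sec:stab}

We measure heights from the ansatz, and write
\[
\Psi_t(y,z)=X(y,t)+\big(\psi(y,t,\eps)+z\big)\nu(y,t),\qquad
\Omega_t\langle e\rangle=\Omega_t[\psi(t)+e].
\]
We say that $E$ \emph{has height $e\pm\eta$ at time $t$} if, up to null sets,
$\Omega_t\langle e-\eta\rangle\subset E\subset\Omega_t\langle e+\eta\rangle$.

Fix a finite atlas of $M$ and a compact \emph{core} in each chart, so that the
interiors of the cores cover $M$. In each chart fix a cut-off $\chi$ equal to $1$ near
the core. In integrals over $\R^n$, functions on $M$ are understood to be multiplied
by $\chi$. For a polynomial $P$ in a chart, $|P|$ is the largest modulus of its
coefficients. If $B:\R^n\to\R^{n+1}$ is the differential of a graph
$y\mapsto\Psi_t(y,v(y))$ at some point, and $\nu_B$ is the outward normal there, put
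\[
J_B=\sqrt{\det B^TB},\qquad b_B(w)=J_B\,b_{\nu_B}(Bw)\quad(w\in\R^n).
\]
The Schwartz function $b_B$ depends smoothly on $B$. It has mass one, and its moments
of orders $1,\dots,m-1$ vanish. Its Fourier transform is $a(\nu_B,\cdot)$ composed
with a linear isomorphism.

Our norm is a H\"older norm above the scale $\eps$:
\[
s=m-\tfrac14,\qquad
\|e\|_\eps=\inf_v\big\{\|v\|_{C^s}+\eps^{-s}\|e-v\|_\infty\big\},
\qquad C^s=C^{m-1,3/4}.
\]
The two main estimates of this section are the following.

\begin{proposition}[One time step]\label{prop:one}
There are $c,C_1>0$ with the following property. Let $E$ have height $e\pm\eta$ at time
$t\le T$, and let $\eps,\ \delta,\ \eta/\eps,\ \|e\|_\infty\le c$. Suppose that for each
$y$ in a core there is a polynomial $P=P_y$ of degree less than $m$, with $|P|\le c$,
such that
\begin{equation}\label{rem}
|e-\chi P|(y')\le\eps\delta\big(1+\dist(y,y')/\eps\big)^m\qquad(y'\in M).
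\end{equation}
Then $S_\eps E=\Omega_{t+h}\langle e^+\rangle$ for a smooth function $e^+$ with
$\|\nabla^je^+\|_\infty\le C_j'\eps^{1-j}$, $j\ge1$, and
\begin{equation}\label{onestep}
e^+(y)=\int b_B(w)\,e(y-\eps w)\,dw
+O\big(h|P|+\eps\delta(\delta+\eps)+\eta\big)+O(\eps^\infty).
\end{equation}
Here $B$ is the differential of $\Psi_t(\cdot,P(\cdot))$ at $y$. Moreover, if
$\eta'\le c\eps$, every measurable set between $\{F_E>\eta'/\eps\}$ and
$\{F_E\ge-\eta'/\eps\}$ has height $e^+\pm C_1\eta'$ at time $t+h$.
\end{proposition}

\begin{proposition}[Many time steps]\label{prop:many}
Assume \eqref{vN}, and let $(E_k)$ be an $\eta$-orbit from $\Omega(0)$ with $h\le c$
and $\eta\le ch$. Put $e_0=0$. For $kh\le T$, Proposition \ref{prop:one} applies
successively and defines $e_k=e_{k-1}^+$. The set $E_k$ has height $e_k\pm C\eta$ at
time $kh$, and
\[
\|e_k\|_\eps\le C\eta/h+O(\eps^\infty).
\]
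\end{proposition}

\subsection{Stability over one time step}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Fix $y$ and let $\Sigma=\Omega_t\langle\chi P\rangle$. These domains depend smoothly on
$(t,\eps,P)$ in a compact set, so Lemma \ref{lem:smooth} applies to them uniformly.

\emph{The polynomial part.} By \eqref{res},
$S_\eps\Sigma=\Omega_{t+h}\langle P^+\rangle$ with $P^+=\chi P+hR[\psi+\chi P]$. By
\eqref{ressmooth} the residual is Lipschitz in $P$, uniformly in $\eps$. Lemma
\ref{lem:ansatz} then gives
\begin{equation}\label{poly}
P^+(y)=P(y)+O(h|P|)+O(\eps^\infty).
\end{equation}

\emph{The new interface.} Let $x=\Psi_{t+h}(y,z)$ with $|z|\le\rho$, and let
$\mathcal J$ be the Jacobian of $\Psi_t$. We have
$|x-\Psi_t(y',z')|\ge c\dist(y,y')-Ch$. Hence
\begin{equation}\label{layer}
(U_E-U_\Sigma)(x)=2\int_M\int_{\chi P(y')}^{e(y')}
K_\eps\big(x-\Psi_t(y',z')\big)\,\mathcal J\,dz'dy'+O(\eta/\eps).
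\end{equation}
By \eqref{rem} and the decay of $K$ and $\nabla K$,
\begin{equation}\label{crude}
|U_E-U_\Sigma|(x)+\eps|\nabla(U_E-U_\Sigma)|(x)\lesssim\delta':=\delta+\eta/\eps .
\end{equation}
The segment $z\mapsto\Psi_{t+h}(y,z)$ is uniformly transversal to $\partial\Sigma$. By
Lemma \ref{lem:smooth}(a) there is $c_1>0$ such that, on this segment,
$\eps\partial_zF_\Sigma\le-c$ for $|z-P^+(y)|\le c_1\eps$, and
$\sign(P^+(y)-z)F_\Sigma\ge c$ for the other values of $z$. By \eqref{crude} the same
holds for $F_E$ if $\delta'$ is small. So $F_E$ has exactly one zero $e^+(y)$ on the
segment, and
\[
|e^+(y)-P^+(y)|\lesssim\eps\delta',\qquad
\sign(e^+(y)-z)\,F_E\ge c\min\big(1,|z-e^+(y)|/\eps\big).
\]
Outside the tube $|z|\le\rho$ we have $F_E=\Phi_\nu(\pm\infty)+O(\eps)$, which has the
correct sign. The $j$-th derivatives of $F_E$ are $O(\eps^{-j})$. With the implicit
function theorem, this proves all assertions except \eqref{onestep}.

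\emph{The remainder.} Put
\[
x_0=\Psi_t(y,P(y)),\qquad x^P=\Psi_{t+h}(y,P^+(y)),\qquad
x^+=\Psi_{t+h}(y,e^+(y)),
\]
and $\vartheta=\nu(y,t)\cdot\nu_B\ge c$. Then $|x^P-x_0|\lesssim h\le\eps^2$ and
$|x^+-x^P|\lesssim\eps\delta'$. By Lemma \ref{lem:smooth}(a),
\begin{equation}\label{D1}
U_\Sigma(x^+)-U_\Sigma(x^P)=\frac\vartheta\eps\,(e^+-P^+)(y)\,\Lambda_{\nu_B}'(0)
+O\big(\delta'(\delta'+\eps)\big).
\end{equation}
In \eqref{layer} take $x=x^+$ and $y'=y-\eps w$. The region where $\chi\ne1$ contributes
$O(\eps^\infty)$. On the rest of the domain of integration, \eqref{rem} gives
\[
\frac{x^+-\Psi_t(y',z')}{\eps}=Bw+O\big((\delta'+\eps)(1+|w|)^m\big),\qquad
\mathcal J=\vartheta J_B+O\big(\eps(1+|w|)^m\big).
\]
Both $(x^+-\Psi_t(y',z'))/\eps$ and $Bw$ have length at least $c|w|-C$, and
$|K(v)-K(v')|\le C_l|v-v'|(1+\min(|v|,|v'|))^{-l}$ for every $l$. Therefore
\begin{equation}\label{D2}
\begin{split}
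(U_E-U_\Sigma)(x^+)={}&\frac{2\vartheta J_B}{\eps}\int K(Bw)\,(e-P)(y-\eps w)\,dw\\
&+O\big(\delta'(\delta'+\eps)+\eta/\eps\big)+O(\eps^\infty).
\end{split}
\end{equation}
The sum of the left sides of \eqref{D1} and \eqref{D2} is
$Y=U_E(x^+)-U_\Sigma(x^P)=O(\delta')$. The function $F(\cdot,\eps)$ vanishes at both
$U_E(x^+)$ and $U_\Sigma(x^P)=\Lambda_{\nu_B}(0)+O(\eps)$. Hence
\[
D_UF(\Lambda_{\nu_B}(0),0)\cdot Y=O\big(\delta'(\delta'+\eps)\big).
\]
Insert \eqref{D1} and \eqref{D2}, and divide by $\vartheta\Phi_{\nu_B}'(0)/\eps$. By the
definition of $b_\nu$,
\[
(e^+-P^+)(y)=\int b_B(w)\,(e-P)(y-\eps w)\,dw
+O\big(\eps\delta(\delta+\eps)+\eta\big)+O(\eps^\infty).
\]
By Lemma \ref{lem:moments}, $\int b_B(w)P(y-\eps w)\,dw=P(y)$. Adding \eqref{poly}
gives \eqref{onestep}.
\end{proof}

\subsection{Stability over successive iterations}

We need a linear estimate on $\R^n$. It is proved in Section \ref{app:schauder}.

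\begin{lemma}[Discrete Schauder estimate]\label{lem:schauder}
Let $b$ range over a bounded set of Schwartz functions on $\R^n$ with mass one,
vanishing moments of orders $1,\dots,m-1$, and
$|\widehat b(\xi)|\le1-c\min(1,|\xi|^m)$. There are $\delta_0,C>0$ with the following
property. Let $lh\le1$, and let bounded functions $u_k,g_k$ satisfy
\[
u_{k+1}(y)=\int\big[b(w)+\beta_k(y,w)\big]u_k(y-\eps w)\,dw+hg_k(y),\qquad0\le k<l,
\]
where
\[
\int\beta_k(y,w)w^\gamma dw=0\quad(0\le|\gamma|<m),\qquad
\int(1+|w|)^m\|\beta_k(\cdot,w)\|_{C^{1/2}}\,dw\le\delta_0 .
\]
Then
$\max_{k\le l}\|u_k\|_\eps\le C\|u_0\|_\eps+C(lh)^{1/(4m)}\max_{k<l}\|g_k\|_\infty$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Let $\EE_k=\|e_k\|_\eps$, and let $r>0$ be a small number to be fixed below. We may
assume $C_1\ge1$. Suppose that, for all $k<l$, the set $E_k$ has height
$e_k\pm C_1\eta$ and $\EE_k\le r$.

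\emph{The recursion.} Choose $v_k$ with
$\|v_k\|_{C^s}+\eps^{-s}\|e_k-v_k\|_\infty\le2\EE_k$. Let $P_y$ be its Taylor
polynomial of degree $m-1$ at $y$. Then $|P_y|\lesssim\EE_k$ and
\begin{equation}\label{taylor}
|e_k-\chi P_y|(y')\lesssim\EE_k\big(\eps+\dist(y,y')\big)^s .
\end{equation}
So Proposition \ref{prop:one} applies with $\delta=C\EE_k\eps^{s-1}$, and $E_{k+1}$ has
height $e_{k+1}\pm C_1\eta$. Since $2s-1\ge m$ and $s+1\ge m$, we have
$\eps\delta(\delta+\eps)\lesssim h\EE_k$. Thus
\begin{equation}\label{rec}
e_{k+1}(y)=\int b_{B_k(y)}(w)\,e_k(y-\eps w)\,dw+O\big(h(\EE_k+\sigma)\big),
\qquad\sigma=\eta/h+O(\eps^\infty),
\end{equation}
where $B_k(y)=D_y[\Psi_{kh}(y,v_k(y))]$. The functions $B_k$ are bounded in $C^{3/4}$,
independently of $r$.

\emph{Localization.} Fix a ball $\{|y-y_0|\le3r\}$ in a core and an index $k_0$, and
consider the indices $k<l$ with $0\le(k-k_0)h\le r$. Let $\varphi$ be a smooth function
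supported in $\{|y-y_0|<r\}$. Let $\tilde\varphi$ be supported in $\{|y-y_0|<3r\}$ and
equal to $1$ on $\{|y-y_0|\le2r\}$, with $|\nabla\tilde\varphi|\lesssim1/r$. Put
\[
u_k=\varphi e_k,\qquad \bar B=D_y\Psi_{k_0h}(y_0,0),\qquad b=b_{\bar B},\qquad
\beta_k(y,\cdot)=\tilde\varphi(y)\big(b_{B_k(y)}-b\big).
\]
The moments of $\beta_k$ of order less than $m$ vanish. On the ball,
$|B_k-\bar B|\lesssim r$. So $\beta_k(\cdot,w)$ is $O(r)$ in $L^\infty$ and $O(1)$ in
$C^{3/4}$. By interpolation it is $O(r^{1/3})$ in $C^{1/2}$. All these bounds decay
rapidly in $w$. By \eqref{diss}, the kernels $b$ lie in a set as in Lemma
\ref{lem:schauder} which does not depend on $r$. We now fix $r$ so small that the
condition with $\delta_0$ holds. From here on constants may depend on $r$.

Multiply \eqref{rec} by $\varphi$. For $|y-y_0|\le2r$ this produces the commutator
\[
\int b_{B_k(y)}(w)\big(\varphi(y)-\varphi(y-\eps w)\big)e_k(y-\eps w)\,dw .
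\]
By \eqref{taylor}, replacing $e_k$ by $P_y$ changes it by $O(\eps^{s+1}\EE_k)$. The
function $(\varphi(y)-\varphi)P_y$ is smooth and vanishes at $y$, so what remains is
$O(h\EE_k)$ by the moment conditions. For $|y-y_0|>2r$ we have $u_{k+1}(y)=0$, and
$\int(b+\beta_k)u_k(y-\eps w)\,dw=O(h\EE_k)$ by the decay of the kernels. Hence $u_k$
satisfies the recursion of Lemma \ref{lem:schauder} with
$\|g_k\|_\infty\lesssim\EE_k+\sigma$.

\emph{Conclusion.} Sum over a partition of unity consisting of such functions
$\varphi$. If $k_0\le k_1\le l$ and $(k_1-k_0)h\le t_*\le r$, we obtain
\[
\max_{k_0\le k\le k_1}\EE_k\le C\EE_{k_0}
+Ct_*^{1/(4m)}\Big(\max_{k_0\le k\le k_1}\EE_k+\sigma\Big).
\]
Fix $t_*$ with $Ct_*^{1/(4m)}\le\frac12$ and absorb the maximum. For small $h$, at most
$2T/t_*+1$ such intervals cover $[0,lh]$. Since $\EE_0=0$, we get $\EE_l\le C\sigma$,
with $C$ independent of $l\le T/h$. If $h$ and $\eta/h$ are small, then $C\sigma\le r$,
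and the induction continues.
\end{proof}

\subsection{Loss of stability: proof of Theorem \ref{thm:inst}}

We use the bootstrap argument for nonlinear instability of Guo and Strauss
\cite{GS}. Let $\lambda=\max|a|>1$ be attained at $(\nu_0,\xi_0)$, and put
$a_0=a(\nu_0,\xi_0)$. Note that $\xi_0\ne0$. Fix any smooth domain $\Omega(0)$, the
solution starting from it, and the ansatz of Lemma \ref{lem:ansatz}. In this
subsection $\|\cdot\|$ is the supremum norm or the corresponding operator norm.

\emph{The linearized step.} On $\Gamma(0)\cong M$ define
\[
\LL e(x)=\eps^{-n}\int_{\Gamma(0)}b_{\nu(x)}\Big(\frac{x-x'}\eps\Big)e(x')\,
d\mathcal H^n(x').
\]
In any chart, $\LL e(y)=\int b_{DX(y,0)}(w)e(y-\eps w)\,dw+O(\eps\|e\|)$. Apply
Proposition \ref{prop:one} with $P=0$, $\eta=0$ and $\delta=\|e_k\|/\eps$. As long as
$kh\le\eps$ and $\|e_k\|\le c\eps$, the heights of the exact orbit of
$\Omega_0\langle e_0\rangle$ satisfy
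\begin{equation}\label{linrec}
e_{k+1}=\LL e_k+O\big(\eps\|e_k\|+\|e_k\|^2/\eps\big)+O(\eps^\infty).
\end{equation}
For fixed $l$, freezing the kernels in a chart gives
$\|\LL^l\|\le\sup_\nu\|b_\nu^{*l}\|_{L^1(\nu^\perp)}+C_l\eps$, where the convolution
power is taken on $\nu^\perp$. Also
\[
\|b_\nu^{*l}\|_{L^1}\lesssim\sum_{|\gamma|\le n+1}\|\partial_\xi^\gamma(a^l)\|_{L^1}
\lesssim l^{n+1}\lambda^l .
\]
So for each $\mu>\lambda$ and all small $\eps$, we have $\|\LL^k\|\le C_\mu\mu^k$ for
all $k$.

\emph{A growing mode.} Some point of $\Gamma(0)$ has outward normal $\nu_0$. Use the
tangent plane there as a chart, and let
$W(y)=\chi_0(y/\sqrt\eps)\,e^{i\xi_0\cdot y/\eps}$, where $0\le\chi_0\le1$ is a cut-off
equal to $1$ near $0$. Then $\LL W=a_0W+O(\sqrt\eps)$. Fix an integer $\ell\ge2$, and
let $e_0$ be any smooth function with
\begin{equation}\label{data}
\|e_0-\eps^\ell\operatorname{Re}W\|<\eps^{\ell+1}.
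\end{equation}
Put $\alpha_k=\eps^\ell\lambda^k$. Let $k_*$ be the last index with
$\alpha_k\le c_0\eps$, where $c_0$ is small. Then $k_*\le\ell\log(1/\eps)/\log\lambda$,
so $k_*h\le\eps$. We claim that, for small $\eps$,
\begin{equation}\label{grow}
\|e_k-\eps^\ell\operatorname{Re}(a_0^kW)\|\le\alpha_k/2\qquad(k\le k_*).
\end{equation}
Suppose this holds for all indices $j<k$, so that $\|e_j\|\le2\alpha_j$. Apply
Duhamel's formula to \eqref{linrec}. For the quadratic term use the bound on the
powers of $\LL$ with the rate $\lambda^{3/2}$. For the other terms use it with
$\mu=\lambda^{1+1/(4\ell)}$, for which $(\mu/\lambda)^{k_*}\le\eps^{-1/4}$. The left side
of \eqref{grow} is then at most
\[
C_\ell\sqrt\eps\,(\mu/\lambda)^k\alpha_k+C\alpha_k^2/\eps
\le\big(C_\ell\,\eps^{1/4}+Cc_0\big)\alpha_k ,
\]
where $C$ does not depend on $\ell$. This proves \eqref{grow}, with $c_0$ independent of
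$\ell$.

We have $\alpha_{k_*}\ge c_0\eps/\lambda$. Along the line $\R\xi_0$ near $0$, the function
$e_{k_*}$ is alternately at least $\alpha_{k_*}/2$ and at most $-\alpha_{k_*}/2$, at
points $\pi\eps/|\xi_0|$ apart. Its slope therefore takes values $\ge c$ and $\le-c$
within a distance $O(\eps)$. Also $|\nabla e_{k_*}|\le C$. Call a smooth domain
\emph{$i$-wrinkled at scale $\eps$} if its boundary contains an arc of length at most
$i\eps$ at whose ends the normals differ by at least $1/i$. We have shown that
$S_\eps^{k_*}\Omega_0\langle e_0\rangle$ is $i$-wrinkled at scale $\eps$, for an integer
$i$ which depends on $\Omega(0)$ but not on $\ell$ or $\eps$.

\emph{Genericity.} Let $\mathcal U_{ij}$ be the interior of the set of smooth domains
$\Omega$ such that $S_\eps^k\Omega$ is $i$-wrinkled at scale $\eps$ for some $\eps<1/j$
and some $k\le\eps/h$. Condition \eqref{data} is open, and
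$\|\eps^\ell W\|_{C^{\ell-1}}\to0$ as $\eps\to0$. As $\ell$ is arbitrary, every smooth
domain lies in $\bigcap_j\overline{\mathcal U_{ij}}$ for some $i$. The complement of
$\bigcup_i\bigcap_j\mathcal U_{ij}$ is therefore contained in the union of the nowhere
dense sets $\overline{\mathcal U_{ij}}\setminus\mathcal U_{ij}$. This proves the general
statement. The space of smooth domains is locally a Fr\'echet space, so residual sets
are dense. The hypotheses are verified for \eqref{B} in Section \ref{app:bih}.\qed

\section{Convergence to the Geometric Flows}

\subsection{Proof of Theorem \ref{thm:conv}}
By Proposition \ref{prop:many}, $E_k\triangle\Omega(kh)$ lies within distance
$\|\psi\|_\infty+\|e_k\|_\infty+C\eta\lesssim\eps^p+\eta/h$ of $\Gamma(kh)$. No null set
is excluded here, because the lower bound for $|F_E|$ in the proof of Proposition
\ref{prop:one} holds pointwise. This is (a).

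If $\eta=0$, then $S_\eps^k\Omega(0)=\Omega_{kh}[\psi+e_k]$ with
$\|e_k\|_\infty=O(\eps^\infty)$. Proposition \ref{prop:one} gives
$\|e_k\|_{C^{2j}}\lesssim\eps^{1-2j}$ for $j\ge1$. The inequality
$\|e\|_{C^j}^2\lesssim\|e\|_\infty\|e\|_{C^{2j}}$ now gives (b).\qed

\subsection{Willmore flow and surface diffusion: proof of Theorem \ref{thm:main}}
After division by $\eps$, the functions in \eqref{W} and \eqref{SD} have the form
$F(U_E)$, with $K$ even and $F$ odd. In the formulas for $\Phi_\nu$ and $a$ we have
$\eps=1$, that is, $\tau=\sqrt2$.

For \eqref{W}, the function $-\Phi_\nu(\zeta)$ is a positive multiple of
\[
\theta^{-1}\erf\Big(\frac{\zeta}{2\theta\sqrt\tau}\Big)
-\theta\erf\Big(\frac{\theta\zeta}{2\sqrt\tau}\Big),
\]
so the scheme is admissible. Its amplification factor is
\begin{equation}\label{aW}
a=\frac{\theta^{-2}e^{-\theta^2\tau|\xi|^2}-\theta^2e^{-\tau|\xi|^2/\theta^2}}
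{\theta^{-2}-\theta^2}=1-|\xi|^4+O(|\xi|^6).
\end{equation}
This function is strictly decreasing in $|\xi|$ and tends to $0$. Hence $0<a<1$ for
$\xi\ne0$.

For a half-space the matrix $Q_E$ has rank at most one, so the cubic term in
\eqref{SD} vanishes identically. Moreover $Q_E=0$ on the boundary of the half-space, so
this term does not contribute to $b_\nu$. Thus \eqref{SD} has the same $\Phi_\nu$ and
the same $a$ as \eqref{W}.

By Lemma \ref{lem:radial} below, at the points $x+z\nu$ with $x\in\Gamma$ and $z=O(h)$,
\[
Z_\Omega=-z+hV_W+O(h\eps),\qquad
Q_\Omega=\begin{pmatrix}-A&0\\0&H/2\end{pmatrix}+O(\eps).
\]
So \eqref{W} is consistent with \eqref{Wflow}. Next,
\[
\tfrac23\big[\tr(Q_\Omega^3)-(\tr Q_\Omega)^3\big]
=-\tfrac23\tr(A^3)+\tfrac16H^3+O(\eps)=\Delta_\Gamma H-V_W+O(\eps),
\]
so \eqref{SD} is consistent with \eqref{SDflow}. By Lemma \ref{lem:smooth}(d), in both
cases $z_\eps=hV+O(h\eps^2)$. The flow moves the surface by $hV+O(h^2)$, so the accuracy
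is $p=2$. Theorem \ref{thm:conv} applies with $\eps^p=h^{1/2}$.\qed

\begin{remark}
For $n=1$ the cubic term of \eqref{SD} may be replaced by
$\frac h2(\pi/\tau)^{3/2}(G_\tau*u_E)^3$, which is a correction of the kind used in
\cite{ERT}. On half-spaces it has the sign of $Z_E$ and vanishes to third order at the
boundary. At the points above it equals $-\frac h2H^3+O(h\eps)$. Theorem \ref{thm:main}
therefore holds for this scheme too.
\end{remark}

\subsection{Arbitrary parabolic flows: proof of Theorem \ref{thm:all}}
Nonlinear functions of several convolutions were used for second order flows in
\cite{GH05}. Here the convolutions are the derivatives of one function, and we use the
geometry of its level sets. Let $\ell=m+p-1$.

\emph{The target.} Over the tangent plane at $x\in\Gamma$, the flow is an equation for
$f(y,t)$. It expresses $\partial_tf$ as a polynomial of weight at most $m-1$ in
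$\nabla^2f,\dots,\nabla^mf$, with coefficients smooth in $(\nu,\nabla f)$. A space
derivative raises the weight by one. By induction, $V_l=\partial_t^lf(0,0)$ is a
polynomial of weight at most $lm-1$ in the $f_j$. It contains $f_{lm}$ only through
$(-q(\nu,-i\nabla))^lf_{lm}$. The scheme is consistent and has accuracy $p$ provided that
\begin{equation}\label{target}
z_\eps=z^*+O(\eps^{\ell+1}),\qquad z^*=\sum_{1\le l\le\ell/m}\frac{h^l}{l!}V_l .
\end{equation}

\emph{The scheme.} Let $K=(\partial^\gamma G_\tau)_{|\gamma|\le\ell}$, where $\tau$ is now
a large constant. The components of $U$ are $U_\gamma=\eps^{|\gamma|}\partial^\gamma U_0$.
Where $\nabla U_0\ne0$, the level set of $U_0$ through a point has a normal
$\tilde\nu=-\nabla U_0/|\nabla U_0|$ and Taylor terms $\tilde f_j$. The quantities
$\tilde\nu$ and $\eps^{j-1}\tilde f_j$, $2\le j\le\ell$, are smooth functions of the value
of $U$ at that point. For half-spaces, $\tilde f_j=0$. For a smooth domain, Lemma
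\ref{lem:smooth}(b) shows that the level sets near $\{U_0=0\}$ are normal graphs of $\eps$
times a smooth function. Hence, at $x+z^*\nu$,
\begin{equation}\label{level}
\tilde\nu=\nu+O(\eps),\qquad\tilde f_j=f_j+O(\eps).
\end{equation}

Let $\chi_1(U)$ be a cut-off which equals $1$ near $\{\Lambda_\nu(0):|\nu|=1\}$ and is
supported where the components $U_\gamma$, $|\gamma|=1$, do not all vanish. Start with
$F^{1}=U_0$. Suppose that, for some $1\le i<\ell$ and all smooth domains,
\[
F^{i}_\Omega(x+z^*\nu)=\eps^i\Pi_i(\nu,f)+O(\eps^{i+1}).
\]
This holds for $i=1$. By \eqref{rep}, as in Lemma \ref{lem:smooth}(c), $\Pi_i$ is a
polynomial of weight at most $i$ in $f_2,\dots,f_{i+1}$, with coefficients smooth in $\nu$.
Define
\[
F^{i+1}=F^{i}-\chi_1(U)\,\eps^i\Pi_i(\tilde\nu,\tilde f).
\]
By the bound on the weight, $\eps^i\Pi_i(\tilde\nu,\tilde f)$ is a polynomial without
constant term in $\eps$ and the $\eps^{j-1}\tilde f_j$. So $F^{i+1}$ is a smooth function
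of $(U,\eps)$, and it has the same $\Phi_\nu$ as $F^{1}$. In particular it is admissible.
By \eqref{level}, $F^{i+1}_\Omega(x+z^*\nu)=O(\eps^{i+1})$. For $F=F^{\ell}$ we obtain
\eqref{target}, because the normal derivative of $F_\Omega$ is of size $1/\eps$.

\emph{The amplification factor.} The kernel $b_\nu$ is a linear combination of the
$\partial^\gamma G_\tau$. Hence $a=e^{-\tau|\xi|^2}\pi_\nu(\xi)$ for a polynomial $\pi_\nu$
of degree at most $\ell$. For $2\le j\le\ell$, compare the terms containing $f_j$ in the
coefficient of $\eps^j$ in \eqref{target}. By Lemma \ref{lem:smooth}(c), and since the first
moments vanish, $a=e^{-q}+O(|\xi|^{\ell+1})$. So $\pi_\nu$ is the Taylor polynomial of
degree $\ell$ of $\exp(\tau|\xi|^2-q)$. Its part of degree $2i$ is $(\tau|\xi|^2)^i/i!$
if $2i<m$. For $m\le2i\le\ell$ it is
\[
\frac{(\tau|\xi|^2)^i}{i!}-q\,\frac{(\tau|\xi|^2)^{i-m/2}}{(i-m/2)!}
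+O\big(\tau^{i-m}|\xi|^{2i}\big).
\]
As $c|\xi|^m\le q\le C|\xi|^m$, this lies between $0$ and $(\tau|\xi|^2)^i/i!$ when $\tau$
is large. Then $0<\pi_\nu<e^{\tau|\xi|^2}$ for $\xi\ne0$, which gives \eqref{vN}.\qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:schauder}}\label{app:schauder}
Let $\varrho$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let
$\varrho_j$ be the Fourier multiplier with symbol $\varrho(2^{-j}\xi)$. Choose $J$ with
$1\le2^J\eps<2$, and put
\[
\Delta_0=\varrho_0,\qquad\Delta_j=\varrho_j-\varrho_{j-1}\quad(0<j<J),\qquad
\Delta_J=I-\varrho_{J-1}.
\]
Since $s$ is not an integer, the Littlewood--Paley description of $C^s$
\cite[Chapter 2]{BCD} shows that $\|u\|_\eps$ is comparable to
$\max_{0\le j\le J}2^{js}\|\Delta_ju\|_\infty$. For the upper bound on $\|u\|_\eps$ take
$v=\varrho_{J-1}u$.

\emph{The frozen kernel.} Let $\mathsf Bu(y)=\int b(w)u(y-\eps w)\,dw$. We claim that
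\begin{equation}\label{decay}
\|\mathsf B^k\Delta_ju\|_\infty\lesssim e^{-ckh2^{jm}}\|\Delta_ju\|_\infty
\qquad(0\le kh\le1).
\end{equation}
The $L^1$ norm of a kernel is controlled by the $L^1$ norms of the derivatives of its
Fourier transform up to order $n+1$, and it is invariant under dilation. For $0<j<J$ put
$\omega=2^j\eps$. On $\frac14\le|\xi|\le4$ we have $|\widehat b(\omega\xi)|\le1-c\omega^m$.
By the moment conditions, every derivative of $\xi\mapsto\widehat b(\omega\xi)$ of positive
order is $O(\omega^m)$ there. So the derivatives of $\widehat b(\omega\xi)^k$ up to order
$n+1$ are $O((1+k\omega^m)^{n+1}e^{-ck\omega^m})$. After multiplication by a cut-off to this
annulus, we get \eqref{decay}. For $j=0$ the same computation on $|\xi|\le4$ gives a uniform
bound, which suffices since $kh\le1$. For $j=J$ and $k\ge1$, the derivatives of
$\widehat b^{\,k}$ up to order $n+1$ have $L^1$ norms $O(k^{n+1}e^{-ck})$ on
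$|\xi|\ge\frac14$. This proves \eqref{decay}.

\emph{The perturbation.} Let $\mathsf Tu(y)=\int\beta_k(y,w)u(y-\eps w)\,dw$. We claim that
\begin{equation}\label{pert}
\|\Delta_j\mathsf Tu\|_\infty\lesssim\delta_0\,h\,2^{j/4}\|u\|_\eps .
\end{equation}
First,
\[
\|\mathsf T\Delta_iu\|_\infty\lesssim\delta_0(2^i\eps)^m\|\Delta_iu\|_\infty
\lesssim\delta_0\,h\,2^{i/4}\|u\|_\eps .
\]
For $i<J$ this follows from Taylor's formula, the moment conditions and Bernstein's
inequality. For $i=J$ it is immediate. The sum over $i\le j+3$ satisfies \eqref{pert}. Now
let $i\ge j+4$. The product of $\varrho_{i-3}\beta_k(\cdot,w)$ and
$\Delta_iu(\cdot-\eps w)$ has spectrum in $|\xi|\ge2^{i-2}$, so $\Delta_j$ annihilates it. We
may thus replace $\beta_k(\cdot,w)$ by $(I-\varrho_{i-3})\beta_k(\cdot,w)$. This keeps the
moment conditions in $w$ and gains a factor $2^{-i/2}$. The resulting terms
$\delta_0h2^{-i/4}\|u\|_\eps$ are summable, and \eqref{pert} follows.

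\emph{Duhamel's formula.} Let $\mathcal M=\max_{k\le l}\|u_k\|_\eps$, which is finite. We
have $h\sum_{k<l}e^{-ckh2^{jm}}\lesssim\min(lh,2^{-jm})$. So \eqref{decay} and \eqref{pert}
give
\[
2^{js}\|\Delta_ju_k\|_\infty\lesssim\|u_0\|_\eps+\delta_0\mathcal M
+2^{js}\min(lh,2^{-jm})\max_i\|g_i\|_\infty .
\]
The factor in the last term is at most $(lh)^{1-s/m}=(lh)^{1/(4m)}$. For small $\delta_0$ the
term $\delta_0\mathcal M$ can be absorbed.\qed

\subsection{Expansions for radial kernels}
Expansions of this kind appear in \cite{GH,ERT,IKMS}. We include a short derivation.

\begin{lemma}\label{lem:radial}
Let $m=4$, and let $K$ be a radial scalar Schwartz function with
$\mu_0=\int_{\nu^\perp}K>0$. Suppose that the restriction of $b=K/\mu_0$ to $\nu^\perp$ has
Fourier transform $1-|\xi|^4+O(|\xi|^6)$. Then, for $x\in\Gamma$ and $z=O(h)$,
\[
\frac{\eps}{2\mu_0}\,K_\eps*u_\Omega(x+z\nu)=-z+hV_W+O(h\eps).
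\]
By \eqref{aW}, this covers $Z_\Omega$. At the same points, with $\tau=\sqrt{2h}$,
\[
Q_\Omega=(-A)\oplus(H/2)+O(\eps),\qquad
\sqrt{\pi/\tau}\;G_\tau*u_\Omega=-H+O(\eps).
\]
\end{lemma}

\begin{proof}
Write $b=b(r)$ with $r=|y|$. On $\nu^\perp$ we have $\partial_\nu^2b=b'(r)/r$. In
\eqref{rep} take $\zeta=z/\eps=O(\eps^3)$. Since $K$ is even in the normal variable,
\[
\frac{K_\eps*u_\Omega}{2\mu_0}
=\int_{\nu^\perp}\Big[b\,(g-\zeta)+\frac{b'}{6r}(g-\zeta)^3\Big]dy+O(\eps^5)
=-\zeta+\eps^3\Big[-\Delta^2f(0)+\int\frac{b'}{6r}f_2^3\,dy\Big]+O(\eps^4).
\]
In polar coordinates, an integration by parts shows that the last integral depends on $b$
only through the moment $\int b\,y_1^4\,dy=-24$. We may therefore evaluate it with $b$
replaced by $-8$ times the standard Gaussian density. The Gaussian mean of $(y\cdot Ay)^3$ is
$H^3+6H|A|^2+8\tr(A^3)$. So the integral equals
\[
-\tfrac16H^3-H|A|^2-\tfrac43\tr(A^3).
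\]
Next, $H=-\Delta f+\frac12|\nabla f|^2\Delta f+\nabla f\cdot\nabla^2f\,\nabla f+O(|y|^4)$,
and $\Delta_\Gamma=\Delta$ at $y=0$. Hence
\[
-\Delta^2f(0)=\Delta_\Gamma H+H|A|^2+2\tr(A^3).
\]
The sum of the last two displays is $V_W$.

For any even kernel and $\zeta=O(\eps^3)$, the expression \eqref{rep} equals
$2\eps\int_{\nu^\perp}Kf_2+O(\eps^2)$. On $\nu^\perp$, the function $\sqrt{4\pi\tau}\,G_\tau$
is the $n$-dimensional heat kernel, whose integral against $f_2$ is $-\tau H$. There we also
have $\partial_\nu G_\tau=0$ and $\partial_\nu^2G_\tau=-G_\tau/(2\tau)$. Tangential
derivatives can be moved onto $f_2$. This gives the other two formulas.
\end{proof}

\subsection{The scheme (\ref{B})}\label{app:bih}
\emph{Admissibility.} Let $\Si$ be the sine integral. Fourier inversion and an integration by
parts give
\[
\Phi_\nu(\zeta)=-\frac2\pi\int_0^\infty4r^3e^{-r^4}\,\mathsf j(\zeta r/\alpha)\,dr,\qquad
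\mathsf j(x)=3\Si(x)-3\Si(x/2)+\Si(x/3).
\]
The function $\mathsf j$ is odd, $\mathsf j'(0)=11/6$ and $\mathsf j(\infty)=\pi/2$. It
remains to show that $\mathsf j>0$ on $(0,\infty)$. On $(0,\pi]$ this holds because $\Si$
increases there. Recall that $\Si$ decreases on $[\pi,2\pi]$, that its maximum is
$\Si(\pi)<1.86$, and that its minimum on $[\pi,\infty)$ is $\Si(2\pi)>1.41$. Also
$\Si(\pi/3)>0.98$, $\Si(\pi/2)>1.37$ and $\Si(3\pi/2)>1.60$. Hence
\[
\mathsf j>3(1.60-1.86)+0.98>0\ \text{ on }[\pi,\tfrac{3\pi}2],\qquad
\mathsf j>3(1.41-1.86)+1.37>0\ \text{ on }[\tfrac{3\pi}2,\infty).
\]

\emph{Consistency.} Restricting $K$ to a hyperplane amounts to integrating $\widehat K$ in
the normal direction. With $r=\alpha^2|\xi|^2$ this gives
\[
a=\frac{18\phi(r)-9\phi(4r)+2\phi(9r)}{11},\qquad
\phi(r)=e^{-r^2}\big\langle e^{-2rw^2}\big\rangle,
\]
where $\langle\cdot\rangle$ is the mean for the weight $e^{-w^4}$ on $\R$. Since
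$\langle w^4\rangle=\frac14$, we have $\phi(r)=1-2\langle w^2\rangle r-\frac12r^2+O(r^3)$.
Thus $a=1-\frac{18}{11}r^2+O(r^3)=1-|\xi|^4+O(|\xi|^6)$. By Lemma \ref{lem:radial} the scheme
is consistent with \eqref{Wflow}, as shown in \cite{IKMS}.

\emph{Amplification.} We have $\langle w^2\rangle=\Gamma(\frac34)/\Gamma(\frac14)<0.34$ and
$\int e^{-w^4}dw=\frac12\Gamma(\frac14)>1.81$, where $\Gamma$ is Euler's function. Jensen's
inequality and the bound $e^{-w^4}\le1$ give, respectively,
\[
\phi(\tfrac14)\ge e^{-1/16-0.17}>0.79,\qquad
\phi(1)\le\frac{\sqrt{\pi/2}}{1.81\,e}<0.26 .
\]
At $r=\frac14$ we obtain $a>(18\cdot0.79-9\cdot0.26)/11=1.08$. So Theorem \ref{thm:inst}
applies.

\end{document}
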